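# Cross-fitted parameter estimation for free-space continuous-variable quantum key distribution at a constant cost per sub-channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—In free-space continuous-variable quantum key distribution (CV-QKD), learning the fluctuating channel from the quantum signals reduces the key. This paper gives an estimation method that sacrifices no variable and is composably secure against coherent attacks. After reconciliation, each half of the data selects the entropy bound applied to the other half. Security holds for any estimator, and the key loss is quadratic in the estimation error. For $N$ pulses in $M$ sub-channels with unknown transmittances and a common unknown excess noise, the expected key is at least its known-channel asymptotic value minus $O(M+\sqrt{N\ln(1/\epsilon)})$, where $\epsilon$ sets the security level. For a channel with $k$ Fourier components, $M$ is replaced by $k\ln(eN/k)$. Lower bounds show that the order $M$, and the order $k\ln(N/k)$ for $2\le k\le N/\ln^2N$, are optimal for estimating Eve's uncertainty.

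## I. INTRODUCTION

CV-QKD lets Alice and Bob share a key by sending Gaussian-modulated coherent states and measuring them by heterodyne detection. In the atmosphere the transmittance fluctuates, so a run of $N$ pulses is usually divided into $M$ stable sub-channels of $m$ pulses. If the sub-channels are averaged, the fluctuation acts as excess noise [2]. Bright pilots can track the channel, at the price of an additional optical resource [3]. Without them, every sub-channel must be estimated from the weak signals themselves.

Existing methods fall into three groups. The first discloses part of each sub-channel and clusters the sub-channels by their estimated transmittance [4,5]. The resulting rates hold against collective attacks.

The second group reduces the disclosure. Liu, Dong, Wang and Wu [1] use compressive sensing to estimate the channel from fewer variables, or from variances alone, and assess the asymptotic key rate by simulation. Variances alone cannot certify a key, as Section II-B shows. Estimation after reconciliation avoids disclosure [6,7], and Leverrier [8] has recently combined it with finite-key security against coherent attacks without active symmetrization. That proof uses a tangent bound at an operating point fixed before transmission.

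The third group addresses changing channels within the security proof. Quantum estimation factors and Rényi entropy accumulation let the bound for a round depend on earlier rounds [9,10], and now cover discrete-modulated CV-QKD [11]. Concentration bounds that tolerate a wrong guess of the channel are given in [12].

In this paper the bound for each half of the pulses may depend on all the secret data of the other half, and both halves enter the key. Theorem 1 proves that this circular dependence is secure. On a channel with parameters $\theta_j$ and asymptotic key rate $K(\theta_j)$ at pulse $j$, the key length satisfies

$$\mathbb E\,\ell\ \ge\ \sum_{j=1}^N K(\theta_j)-C\Big(\sqrt{N\ln(1/\epsilon)}+\mathcal C\Big).\tag{1}$$

The estimation cost $\mathcal C$ is a description length of the channel in general (Theorem 2), and it equals $M$ in the sub-channel model (Theorem 3). Theorem 4 gives matching lower bounds for the entropy estimate. In the same model, choosing the tangent bound in advance, from disclosed data, or from earlier rounds costs at least order $m$, $\sqrt m$ or $\ln m$ per sub-channel, respectively.

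Several tools are borrowed. Cross-fitting comes from statistics [13], and weighted Rényi entropies from [9,10]. The interpolation argument follows the approach of Beigi [14] and Frank and Lieb [15]. The estimator in Section IV-A is that of Barron and Cover [16], and the lower bound uses Ingster's second-moment method [17].

Section II introduces the tools and the model. Section III constructs the method and proves its security. Section IV applies it to fading channels, and Section V concludes.

## II. PRELIMINARIES

### A. Rényi Entropy

Logarithms are natural, and a string of $b$ bits has length $b\ln2$. For $0<s\le1/2$ put $\alpha=1/(1-s)$. For a finite-dimensional positive operator $\omega_{ZE}$ that is classical on $Z$, define

$$\mathsf N_s(Z|E)_\omega=\inf_{\sigma_E}\big\|\sigma_E^{-s/2}\,\omega_{ZE}\,\sigma_E^{-s/2}\big\|_\alpha ,$$

where $\sigma_E$ ranges over states whose support contains that of $\omega_E$. This quantity is monotone and homogeneous in $\omega$. For a state it equals $e^{-sH_\alpha^\uparrow(Z|E)}$, where $H^\uparrow_\alpha$ is the sandwiched conditional Rényi entropy. Four properties are needed.

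- **(R1)** A channel applied to $E$ does not increase $\mathsf N_s$. The same holds for the norm at fixed $\sigma_E$, if the channel is also applied to $\sigma_E$ [14].
- **(R2)** $\mathsf N_{s/2}(Z_1Z_2|E)^2\le \mathsf N_s(Z_1|E)\,\mathsf N_s(Z_2|Z_1E)$. This is Dupuis's chain rule [18].
- **(R3)** Hashing $Z$ to length $\ell$ by a public random binary linear map gives mean trace distance at most $e^{s\ell}\mathsf N_s(Z|E)$ from an ideal key [19].
- **(R4)** If $\omega=\sum_{i=1}^J\omega_i$ with $\omega_i\ge0$, then $\sum_i\mathsf N_s(Z|E)_{\omega_i}\le J^s\,\mathsf N_s(Z|E)_\omega$. Adding a $J$-valued classical register to $E$ multiplies $\mathsf N_s$ by at most $J^s$.

Both parts of (R4) follow from $\sum_i\mathrm{Tr}A_i^\alpha\le\mathrm{Tr}(\sum_iA_i)^\alpha$ for positive $A_i$. The first also uses Hölder's inequality, and the second uses the reference state $\sigma_E\otimes\mathbb 1/J$.

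### B. System Model

Let $V_A$ be the modulation variance and $n=V_A/2$. In the entanglement-based description, Alice heterodynes mode $a$ of a two-mode squeezed vacuum with mean photon number $n$, and Bob receives mode $b$.

Bob's trusted detector has efficiency $\eta$ and electronic noise $\upsilon_{\rm el}$. After rescaling, its POVM element $\Pi_y$ is a thermal state displaced to $y$, with mean photon number $\tau=(1-\eta+\upsilon_{\rm el})/\eta$ [20]. We assume $\tau>0$. The joint POVM is

$$P_{x,y}=|\bar x\rangle\langle\bar x|\otimes\Pi_y ,\qquad x,y\in\mathbb C .$$

Integrals, densities and differential entropies refer to $dx=d^2x/\pi$ and $dy=d^2y/\pi$.

For security, the joint state of all $2N$ modes and Eve is arbitrary. A channel model is used only to evaluate the key length. In that model, pulse $j$ passes independently through a Gaussian channel with parameters $\theta_j=(t_j,\xi_j)$, where $T_j=t_j^2$ is the transmittance and $\xi_j$ the excess noise. The parameters lie in

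$$\Theta=[t_-,t_+]\times[\xi_-,\xi_+],\qquad 0<t_-<t_+\le1,\quad 0<\xi_-<\xi_+ .$$

The positive constants $c$ and $C$ depend only on $\Theta$, $n$ and $\tau$, and may change between lines.

A pulse with parameters $\theta$ is in the centred Gaussian state $\rho_\theta$ with

$$\langle a^\dagger a\rangle=n,\qquad \langle b^\dagger b\rangle=n_B=t^2(n+\xi/2),\qquad\langle ab\rangle=\zeta=t\sqrt{n(n+1)} .$$

Hence $\mathbb E\,\bar xy=\zeta$ and $\mathbb E|y|^2=V:=n_B+1+\tau$. The density $p_\theta(y|x)$ is complex Gaussian, with mean $\zeta x/(n+1)$ and variance $\sigma^2(\theta)=1+\tau+t^2\xi/2$.

The sequence $\boldsymbol\theta\in\Theta^N$ is called the profile. Two classes of profiles express the assumptions of [1].

- $\mathcal B_M$: here $N=Mm$ with $m\ge2$, $t_j$ is constant on each of the $M$ consecutive sub-channels, and $\xi_j$ is constant throughout.
- $\mathcal S_k$: each of the sequences $(t_j)$ and $(\xi_j)$ has at most $k$ nonzero coefficients in the real Fourier basis.

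Bob's marginal depends on the channel only through $T(V_A+\xi)$. An intercept-resend channel, which has excess noise $2$ and yields no key, reproduces this marginal at transmittance $T(V_A+\xi)/(V_A+2)$. A secure estimate must therefore use the correlation between $x$ and $y$.

### C. Secret Key Rate in Asymptotic Regime

Let $h(\theta)$ be the conditional differential entropy $h(Y|E)$ when $E$ purifies $\rho_\theta$. The usual key rate with ideal reverse reconciliation is

$$K(\theta)=I(X{:}Y)-\chi(Y{:}E)=h(\theta)-1-\ln\sigma^2(\theta).\tag{2}$$

Regard $h$ as a function of $(\zeta,n_B)$. Let $G(\theta,\vartheta)$ be the amount by which $h$ exceeds, at $\theta$, its tangent plane taken at $\vartheta=(t',\xi')$.

**Lemma 1.** *With $\kappa_u=n_B+1-u-\zeta^2/(n+u)$,*

$$h(\theta)=1+\int_0^1\ln\Big(\tau+1-u+\frac{u(1-u)}{\kappa_u}\Big)du ,\tag{3}$$

*and for $\theta,\vartheta\in\Theta$,*

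$$c\,(t-t')^2\le G(\theta,\vartheta)\le C\,|\theta-\vartheta|^2 .\tag{4}$$

*Proof.* The state $\rho_\theta$ is a two-mode squeezed thermal state. Its occupation numbers $\nu_1,\nu_2$ satisfy

$$(\nu_1+u)(\nu_2+1-u)=(n+u)(n_B+1-u)-\zeta^2=:\delta_u=(n+u)\kappa_u .$$

Since $\kappa_0$ and $\kappa_1$ are positive, $\rho_\theta$ is faithful. A thermal mode has entropy $1+\int_0^1\ln(\nu+u)\,du$, so $S(\rho_\theta)=2+\int_0^1\ln\delta_u\,du$.

Eve's state given $y$ has the spectrum of the normalized operator $\Pi_y^{1/2}\rho_\theta\Pi_y^{1/2}$. For $y=0$ this operation multiplies Bob's arguments in the Bargmann kernel by $\sqrt{\tau/(1+\tau)}$, and other values of $y$ only displace the result. The new centred moments are

$$n-\zeta^2/V,\qquad \tau n_B/V,\qquad \zeta\sqrt{\tau(1+\tau)}/V .$$

Substituting them into $\delta_u$ gives a polynomial $\delta_u'$ with

$$V\delta'_u=(\tau+1-u)\delta_u+(n+u)u(1-u).$$

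Thus $h=1+\ln V+\int_0^1\ln(\delta_u'/\delta_u)\,du$, which is (3).

The upper bound in (4) follows from smoothness. For the lower bound, the integrand $\phi_u(\kappa)$ of (3) is convex and strictly decreasing in $\kappa$ for $0<u<1$. Also, $\kappa_u(\theta)$ equals its linearization at $\vartheta$ minus $(\zeta-\zeta')^2/(n+u)$. Therefore

$$G(\theta,\vartheta)\ge(\zeta-\zeta')^2\int_0^1\frac{|\phi_u'(\kappa_u(\vartheta))|}{n+u}\,du\ge c\,(t-t')^2.\qquad\blacksquare$$

Let $\mathcal V$ be the real span of $1$, $|x|^2$, $|y|^2$ and $\mathrm{Re}\,\bar xy$. The map $q\mapsto\hat q=\iint qP_{x,y}\,dx\,dy$ is a bijection from $\mathcal V$ onto the span of

$$O_1=\mathbb 1,\quad O_2=a^\dagger a,\quad O_3=b^\dagger b,\quad O_4=ab+a^\dagger b^\dagger .$$

The mean $\mathbb E_\theta q$ is affine in $(\zeta,n_B)$. Consequently, if $\mathbb E_\theta q\le h(\theta)$ in a neighbourhood of $\vartheta$ with equality at $\vartheta$, then

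$$\mathbb E_\theta q=h(\theta)-G(\theta,\vartheta)\quad\text{for all }\theta\in\Theta.\tag{5}$$

## III. CHANNEL PARAMETER ESTIMATION BASED ON CROSS-FITTING

### A. Entropy Scores

Each guess $\vartheta$ of the channel parameters is assigned a score $f_{\vartheta,s}(x,y)$. The score certifies entropy whether or not the guess is correct.

**Lemma 2.** *There are $s_0\in(0,1/2]$ and functions $f_{\vartheta,s}\in\mathcal V$, with coefficients analytic in $(\vartheta,s)\in\Theta\times[0,s_0]$, such that*

$$\int W_y^\alpha\,dy=\rho_\vartheta^\alpha,\qquad W_y=\int e^{sf_{\vartheta,s}(x,y)}\rho_\vartheta^{1/2}P_{x,y}\,\rho_\vartheta^{1/2}\,dx .\tag{6}$$

*Proof.* Write $\rho=\rho_\vartheta$, and let $W_y(q)$ be the operator in (6) with exponent $q\in\mathcal V$. Up to transposition, $\rho^{1/2}P_{x,y}\rho^{1/2}$ is the unnormalized conditional state of a Gaussian purification after a Gaussian measurement. It is therefore a Gaussian density in $(x,y)$ times a Gaussian state with fixed covariance and mean linear in $(x,y)$ [21].

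For small $q$, integration over $x$ shows that $W_y(q)$ is a Gaussian function of $y$ times a Gaussian state with fixed covariance and mean linear in $y$. All parameters are analytic in $(q,\vartheta)$.

The operator $W_y(0)=\rho^{1/2}\Pi_y\rho^{1/2}$ is injective, so this Gaussian state is faithful for small $q$. It is then the Gibbs state of a quadratic Hamiltonian that depends analytically on its covariance. Its $\alpha$-th power is thus a multiple of a Gaussian state with the same mean. It follows that $\int W_y(q)^\alpha dy$ is a multiple of a centred Gaussian state, with parameters analytic in $(q,\alpha,\vartheta)$.

Both sides of (6) are invariant under $e^{i\varphi(b^\dagger b-a^\dagger a)}$ and under complex conjugation in the Fock basis. Hence (6) is equivalent to the four real equations

$$\mathrm{Tr}\Big[O_i\int W_y(q)^\alpha dy\Big]=\mathrm{Tr}[O_i\rho^\alpha],\qquad i=1,\dots,4.\tag{7}$$

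They hold at $q=0$, $\alpha=1$. At that point the derivative in $q$ is the linear map $q\mapsto(\mathrm{Tr}\,O_i\rho^{1/2}\hat q\rho^{1/2})_i$. For $q$ in its kernel,

$$\|\rho^{1/4}\hat q\rho^{1/4}\|_2^2=\mathrm{Tr}\,\hat q\rho^{1/2}\hat q\rho^{1/2}=0,$$

so $q=0$ by faithfulness. The analytic implicit function theorem and compactness of $\Theta$ give a solution $q(\vartheta,s)$ for $|s|\le s_0$, with $q(\vartheta,0)=0$. Put $f_{\vartheta,s}=q(\vartheta,s)/s$. $\blacksquare$

**Lemma 3.** *Let $I$ be a set of pulses, $\vartheta_j\in\Theta$, and $f=\sum_{j\in I}f_{\vartheta_j,s}(x_j,y_j)$. Let $P_{x,y}$ denote the product POVM. Every Hilbert–Schmidt operator $X$ into the space of these pulses satisfies*

$$\int\mathrm{Tr}\Big(\int e^{sf}X^\dagger P_{x,y}X\,dx\Big)^{\alpha}dy\le\mathrm{Tr}(X^\dagger X)^\alpha .\tag{8}$$

*Moreover,*

$$\mathbb E_\theta f_{\vartheta,s}\ge h(\theta)-C|\theta-\vartheta|^2-Cs .\tag{9}$$

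*Proof.* Put $\rho=\bigotimes_j\rho_{\vartheta_j}$ and $W_y=\bigotimes_jW_{y_j}$, so that $\int W_y^\alpha dy=\rho^\alpha$. First restrict the range of $X$ to the span of finitely many eigenvectors of $\rho$. For $0\le\mathrm{Re}\,w\le1$ define

$$\Phi_w(X)(y)=W_y^{\alpha w/2}\rho^{-\alpha w/2}X .$$

For $\mathrm{Re}\,w=0$, both powers are unitary, so $\|\Phi_w(X)(y)\|_\infty=\|X\|_\infty$. For $\mathrm{Re}\,w=1$, (6) gives $\int\|\Phi_w(X)(y)\|_2^2\,dy=\|X\|_2^2$. Stein's interpolation theorem for Schatten norms, applied at $w=1/\alpha$, yields

$$\int\big\|W_y^{1/2}\rho^{-1/2}X\big\|_{2\alpha}^{2\alpha}\,dy\le\|X\|_{2\alpha}^{2\alpha},$$

which is (8).

For general $X$, replace $e^{sf}$ by $\min(e^{sf},r)$, which only lowers the left side. Approximate $X$ by its projections onto finitely many eigenvectors and apply Fatou's lemma. Then let $r\to\infty$ by monotone convergence.

Now take one pulse and $X=\rho_\theta^{1/2}$. Both sides of (8) are analytic in $s$ near $0$, by the Gaussian form found in Lemma 2. They equal $1$ at $s=0$, and they coincide for all $s$ when $\theta=\vartheta$. Differentiation at $s=0$ gives

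$$\mathbb E_\theta f_{\vartheta,0}-S(YE)\le-S(E),$$

that is, $\mathbb E_\theta f_{\vartheta,0}\le h(\theta)$, with equality at $\theta=\vartheta$. Equations (4) and (5), together with analyticity in $s$, give (9). $\blacksquare$

Bob digitizes $y_j$ on a square grid of side $\Delta$, and $z_j$ denotes the centre of the cell. The score of a set $I$ of pulses is

$$F=\sum_{j\in I}\Big[\ln\frac{\pi}{\Delta^2}+\inf_{y\in\mathrm{cell}(z_j)}f_{\vartheta_j,s}(x_j,y)\Big].\tag{10}$$

**Lemma 4.** *Let $\omega$ be a finite-rank state of the pulses in $I$ and a finite-dimensional system $E$. Put*

$$\omega_z=\int_{\mathrm{cell}(z)}dy\int dx\,e^{sF}\,\mathrm{Tr}_{\rm pulses}[\omega P_{x,y}].$$

*Then $\sum_z\mathrm{Tr}\big(\omega_E^{-s/2}\omega_z\,\omega_E^{-s/2}\big)^\alpha\le1$.*

*Proof.* By (R1) we may assume that $\omega$ is pure. Represent it by an operator $\Psi$ from $E$ to the pulses. Up to transposition, $\omega_E=\Psi^\dagger\Psi$, and the conditional operators are $\Psi^\dagger P_{x,y}\Psi$. The operator $X=\Psi(\Psi^\dagger\Psi)^{-s/2}$ satisfies $\mathrm{Tr}(X^\dagger X)^\alpha=1$, because $(1-s)\alpha=1$.

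Let $A_y$ be the inner integral in (8), and let $\mu=(\Delta^2/\pi)^{|I|}$ be the measure of a cell. Since $e^{sF}\le\mu^{-s}e^{sf}$, the triangle and Hölder inequalities give

$$\big\|\omega_E^{-s/2}\omega_z\omega_E^{-s/2}\big\|_\alpha\le\mu^{-s}\int_{\mathrm{cell}(z)}\|A_y\|_\alpha\,dy\le\Big(\int_{\mathrm{cell}(z)}\|A_y\|_\alpha^\alpha\,dy\Big)^{1/\alpha}.$$

Raise this to the power $\alpha$, sum over $z$, and apply (8). $\blacksquare$

### B. Protocol and Security

Fix $s\in(0,s_0]$, $\epsilon\in(0,1/2]$ and $L=N^3$. Partition the pulses into two folds $I_1$ and $I_2$, either deterministically or with independent public randomness. The raw key is $Z=(Z_1,Z_2)$, where $Z_i=(z_j)_{j\in I_i}$.

1. Alice sends the pulses. Bob measures and digitizes them, and aborts if an outcome lies outside the finite grid.
2. Bob may publish a *hint* $U$, which is a fixed function of $Z_1$. A fixed code assigns to $Z$ a bit string $D$ from which $U$ can be recovered given $Z_2$. The string $D$ is never sent. Its length is $d$, with $d=0$ if there is no hint.
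3. Bob sends reconciliation bits until Alice tells him to stop, and she forms a guess of $Z$. Bob then sends a fresh two-universal hash of $\lceil\log_2(1/\epsilon)\rceil$ bits, and they abort if it does not match. Let $\lambda$ be the total length of the reconciliation and hash bits.
4. For $j\in I_1$, Alice computes $\hat\theta_j$ from the data $(x,z)$ of $I_2$. For $j\in I_2$, she computes it from the data of $I_1$. Any fixed estimators with finitely many values in $\Theta$ are allowed. She evaluates (10) on each fold with $\vartheta_j=\hat\theta_j$, obtaining $F_1$ and $F_2$.
5. Alice aborts if $|F_1|$, $|F_2|$, $\lambda$ or $d$ exceeds $L$. Otherwise she announces the largest multiple $\ell$ of $\ln 2$ satisfying

$$\ell\le\lfloor F_1\rfloor+\lfloor F_2\rfloor-\lambda-d-\frac2s\ln\frac1\epsilon-8\ln(2L+1).\tag{11}$$

If $\ell>0$, both parties hash their raw keys to length $\ell$ with a random linear map. In every other case they abort and set $\ell=0$.

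**Theorem 1.** *For every attack, the output is within trace distance $3\epsilon$ of the ideal output, in which both keys are replaced by one uniform string of the announced length that is independent of Eve and the transcript.*

*Proof.* A wrong guess passes verification with probability at most $\epsilon$. Consider a virtual protocol in which Alice uses the true $Z$ after Step 3. This changes the real output and the ideal output by at most $\epsilon$ each. It remains to bound the virtual error by $\epsilon$.

The error is continuous in the input state, on which no constraint is imposed. We may therefore assume that the state involves finitely many Fock states and a finite-dimensional $E$. Fix all public randomness except the final hash.

Label each run that does not abort by $\gamma=(\lfloor F_1\rfloor,\lfloor F_2\rfloor,\lambda,d)$, and give $\gamma$ to Eve. There are at most $J=(2L+1)^4$ labels, and the label determines all of Alice's messages. Let $\omega_\gamma$ be the unnormalized state on that event, and define

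$$A_{1,\gamma}=e^{s\lfloor F_1\rfloor}\mathsf N_s(Z_1|EZ_2)_{\omega_\gamma},\qquad A_{2,\gamma}=e^{s\lfloor F_2\rfloor}\mathsf N_s(Z_2|EZ_1)_{\omega_\gamma}.$$

We claim that

$$\sum_\gamma A_{i,\gamma}\le J^s,\qquad i=1,2.\tag{12}$$

The measurements on the two folds commute, so for $i=1$ we may measure $I_2$ first. This produces the finite register $R=(Z_2,(\hat\theta_j)_{j\in I_1})$. Given $R=r$, the guesses on $I_1$ are fixed, and Lemma 4 applies to the conditional state.

Let $\Omega$ be the operator on $Z_1ER$ obtained by weighting each run with $e^{sF_1}$. Use the unweighted marginal on $ER$ as the reference state. Both operators are block diagonal in $r$, so

$$\mathsf N_s(Z_1|ER)_\Omega^\alpha\le\sum_r\Pr(R=r)^{(1-s)\alpha}=1 .$$

Since $\sum_\gamma e^{s\lfloor F_1\rfloor}\omega_\gamma\le\Omega$ on $Z_1ER$, (R4) and (R1) give (12) for $i=1$. Measuring $I_1$ first gives the case $i=2$.

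The hint is a function of $(Z_2,D)$ and is also a function of $Z_1$. On each $\omega_\gamma$, (R1) and (R4) therefore give

$$\mathsf N_s(Z_1|EU)\le e^{sd}\,\mathsf N_s(Z_1|EZ_2),\qquad \mathsf N_s(Z_2|Z_1EU)\le\mathsf N_s(Z_2|EZ_1).$$

Apply (R3) with parameter $s/2$, remove Bob's Step 3 message by (R4), and apply (R2). The virtual error is at most

$$\sum_\gamma e^{s(\ell+\lambda)/2}\,\mathsf N_{s/2}(Z|EU)_{\omega_\gamma}\le\sum_\gamma e^{\frac s2(\ell+\lambda+d-\lfloor F_1\rfloor-\lfloor F_2\rfloor)}\sqrt{A_{1,\gamma}A_{2,\gamma}} .$$

By (11), each exponential on the right is at most $\epsilon J^{-s}$. The Cauchy–Schwarz inequality and (12) bound the sum by $\epsilon$. $\blacksquare$

The hint is charged only its description length given the secret string $Z_2$, which can be much shorter than the hint itself.

### C. Performance Analysis

From now on take $\Delta=N^{-1/2}$, a grid covering $|y|\le\ln N$, and $s=\min\{s_0,\sqrt{\ln(1/\epsilon)/N}\}$.

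Reconciliation must also work without knowing the channel, so we use incremental random binning [22]. Alice holds a subprobability distribution $Q(z|x,U)$ on raw keys, and Bob sends independent random parities. After $b$ bits, Alice stops if some string with $Q\ge2^{-b}N^6$ matches them all. The redundancy of $Q$ is

$$\mathrm{Red}=\mathbb E[-\ln Q(Z|x,U)]-\sum_j\Big[\ln\frac\pi{\Delta^2}+1+\ln\sigma^2(\theta_j)\Big].$$

In expectations, $Q$, $\hat{\boldsymbol\theta}$, $F_i$ and $d$ are evaluated on the true data, with the grid extended to the whole plane.

**Lemma 5.** *If $\mathbb E\|\hat{\boldsymbol\theta}-\boldsymbol\theta\|^2$, $\mathrm{Red}$ and $\mathbb E\,d$ are each at most $C(\mathcal C+\sqrt N)$, then (1) holds.*

*Proof.* Since $K$ is bounded and $\ell\ge0$, we may assume that $N$ is large, $\mathcal C\le N$ and $\ln(1/\epsilon)\le s_0^2N$.

Given the folds, $\hat\theta_j$ is independent of $(x_j,y_j)$. The infimum in (10) costs at most $C\Delta(1+|x_j|+|y_j|)$. Hence (9) gives

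$$\mathbb E(F_1+F_2)\ge N\ln\frac\pi{\Delta^2}+\sum_jh(\theta_j)-C\big(\mathbb E\|\hat{\boldsymbol\theta}-\boldsymbol\theta\|^2+Ns+N\Delta\big).$$

Reconciliation ends with $\lambda\le-\ln Q(Z|x,U)+6\ln N+\ln(1/\epsilon)+2$. Insert both bounds in (11) and use (2). The terms $\ln(\pi/\Delta^2)$ cancel, and (1) follows up to the effect of three failure events.

- Overflow has probability $O(N^{-2})$, by Gaussian tails.
- Wrong decoding has probability at most $2N^{-3}$. Each of at most $2L$ stages has at most $2^bN^{-6}$ candidates, and a wrong candidate matches with probability $2^{-b}$.
- One of the four quantities in Step 5 exceeds $L$ with probability $O(N^{-2}\ln N)$, by Markov's inequality.

The right side of (11) is at most $F_1+F_2$, whose $L^2$ norm is $O(N\ln N)$. By Cauchy–Schwarz, these events cost $O(\ln^{3/2}N)$. $\blacksquare$

Thus the mean square error, which is the figure of merit in [1], directly controls a composable key length.

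For a profile $\boldsymbol\vartheta$, let $Q_{\boldsymbol\vartheta}(z|x)$ be the probability of the cell $z$ under $\prod_jp_{\vartheta_j}(\cdot|x_j)$. Uniformly in $\boldsymbol\vartheta\in\Theta^N$,

$$-\ln Q_{\boldsymbol\vartheta}(Z|x)\le N\ln\frac\pi{\Delta^2}-\sum_j\ln p_{\vartheta_j}(y_j|x_j)+\mathcal E,\tag{13}$$

where $\mathcal E=C\Delta\sum_j(1+|x_j|+|y_j|)$ has mean $O(\sqrt N)$.

## IV. APPLICATION TO FADING CHANNELS

### A. Parameter Estimation by Variables

**Theorem 2.** *Let $\mathcal F\subset\Theta^N$ be finite, with lengths $\Lambda$ satisfying $\sum_{\mathcal F}e^{-\Lambda(\boldsymbol\vartheta)}\le1$. There is an instance of the protocol that achieves (1) for every $\boldsymbol\theta\in\Theta^N$ with*

$$\mathcal C=\min_{\boldsymbol\vartheta\in\mathcal F}\big\{\|\boldsymbol\theta-\boldsymbol\vartheta\|^2+\Lambda(\boldsymbol\vartheta)\big\}.$$

*In particular, $\mathcal C=k\ln(eN/k)$ is achievable on $\mathcal S_k$.*

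*Proof.* Assign each pulse to a fold by a fair coin, and send no hint. Take $Q=\sum_{\mathcal F}e^{-\Lambda(\boldsymbol\vartheta)}Q_{\boldsymbol\vartheta}$. The mean relative entropy between $p_\theta$ and $p_\vartheta$ is at most $C|\theta-\vartheta|^2$, so (13) gives $\mathrm{Red}\le C(\mathcal C+\sqrt N)$.

On $I_1$, use the profile $\tilde{\boldsymbol\vartheta}\in\mathcal F$ that minimizes

$$\Lambda(\boldsymbol\vartheta)-\tfrac12\sum_{j\in I_2}\ln p_{\vartheta_j}(z_j|x_j),$$

and treat $I_2$ symmetrically. Put

$$l(\boldsymbol\vartheta)=\sum_{j\in I_2}\ln\frac{p_{\vartheta_j}(y_j|x_j)}{p_{\theta_j}(y_j|x_j)}.$$

Then $\tilde{\boldsymbol\vartheta}$ minimizes $\Lambda-l/2$ to within $\mathcal E$.

The Gaussian family is identifiable and has nonsingular Fisher information on the compact set $\Theta$. Hence $\mathbb E_\theta\sqrt{p_\vartheta/p_\theta}\le1-c|\theta-\vartheta|^2$. Averaging also over the coins gives $\mathbb E\,e^{l(\boldsymbol\vartheta)/2}\le e^{-c\|\boldsymbol\theta-\boldsymbol\vartheta\|^2}$, where the norm runs over all $N$ pulses. Therefore

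$$\mathbb E\sum_{\mathcal F}\exp\big(l(\boldsymbol\vartheta)/2-\Lambda(\boldsymbol\vartheta)+c\|\boldsymbol\theta-\boldsymbol\vartheta\|^2\big)\le1 .$$

Keeping only the term $\tilde{\boldsymbol\vartheta}$ and applying Jensen's inequality gives

$$c\,\mathbb E\|\tilde{\boldsymbol\vartheta}-\boldsymbol\theta\|^2\le\mathbb E\big[\Lambda(\tilde{\boldsymbol\vartheta})-l(\tilde{\boldsymbol\vartheta})/2\big]\le C\,\mathcal C+\mathbb E\,\mathcal E .\tag{14}$$

Lemma 5 now applies.

For $\mathcal S_k$, round the orthonormal Fourier coefficients to integers and clip the resulting profile to $\Theta$. The squared error is at most $k/2$. Each coefficient vector has norm $O(\sqrt N)$, so a volume bound leaves at most $\binom Nk(C\sqrt{N/k})^k$ possibilities for each of the two sequences. Take $\Lambda=\ln|\mathcal F|\le Ck\ln(eN/k)$. $\blacksquare$

No restricted isometry condition is needed, and neither are stable sub-channels. For example, suppose only that $|\theta_{j+1}-\theta_j|\le1/m$ with $1\le m\le N$. Use step functions on intervals of length $\lceil m^{2/3}\rceil$, with values on a grid of spacing $m^{-1/3}$. Each step then has $O(1)$ possible increments, and Theorem 2 gives $\mathcal C=O(Nm^{-2/3})$.

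### B. Parameter Estimation by Statistics

On $\mathcal B_M$, Theorem 2 with a grid of spacing $m^{-1/2}$ gives $\mathcal C=O(M\ln m)$, even if the excess noise also varies between sub-channels. For a common excess noise the logarithm can be removed. Bob's variance, which is the statistic used in [1], serves as the hint.

**Theorem 3.** *There is an instance of the protocol that achieves (1) with $\mathcal C=M$ for every $\boldsymbol\theta\in\mathcal B_M$.*

*Proof.* Put the first $\lfloor m/2\rfloor$ pulses of every sub-channel in $I_1$ and the rest in $I_2$. Write $\theta^i$ for the parameters of sub-channel $i$.

*Estimation.* On each half of a sub-channel, let $\hat\zeta$ and $\hat V$ be the averages of $\mathrm{Re}\,\bar x_jz_j$ and $|z_j|^2$. Their errors have $L^4$ norm $O(m^{-1/2})$, because $\Delta\le m^{-1/2}$. On the other half, use the point of a $1/N$-grid of $\Theta$ whose $(\zeta,V)$ is closest to $(\hat\zeta,\hat V)$. The map $\theta\mapsto(\zeta,V)$ is bi-Lipschitz on $\Theta$, so $\mathbb E\|\hat{\boldsymbol\theta}-\boldsymbol\theta\|^2\le CM$.

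*Hint.* Bob publishes $U_i=\lfloor\sqrt m\,\hat V_i\rfloor$, computed on the first half of sub-channel $i$. Let $U_i'$ be the same quantity for the second half. It is a function of $Z_2$, and $\mathbb E|U_i-U_i'|\le C$. Let $D$ list the differences in signed unary code, using $|U_i-U_i'|+2$ bits each. Then $\mathbb E\,d\le CM$.

*Reconciliation.* For each $\xi'$ on a $1/N$-grid, choose $\tilde t_i\in[t_-,t_+]$ so that the variance $V$ at $(\tilde t_i,\xi')$ is closest to $U_i/\sqrt m$. This defines one profile for each $\xi'$. Let $Q$ be the uniform mixture of the corresponding distributions $Q_{\boldsymbol\vartheta}$. The mixture costs $O(\ln N)$.

For the grid value nearest $\xi$, the error $e_i=|\tilde\theta^i-\theta^i|$ has $L^4$ norm $O(m^{-1/2})$. Taylor's theorem gives, with sums over sub-channel $i$,

$$\sum_j\ln\frac{p_{\theta^i}(y_j|x_j)}{p_{\tilde\theta^i}(y_j|x_j)}\le e_i\Big|\sum_j\nabla_\theta\ln p_{\theta^i}(y_j|x_j)\Big|+Ce_i^2\sum_j(1+|x_j|^2+|y_j|^2).$$

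The gradients are independent and centred, so their sum has $L^2$ norm $O(\sqrt m)$. By Cauchy–Schwarz, both terms on the right have mean $O(1)$. Equation (13) then gives $\mathrm{Red}\le C(M+\sqrt N)$, and Lemma 5 applies. $\blacksquare$

### C. Optimality and Comparison

The task of parameter estimation is to bound Eve's uncertainty from below. Call a possibly randomized statistic $F$ of the undigitized record *valid* if $\mathbb E_\rho F\le h(Y^N|E)_\rho$ for every finite-energy state $\rho$ that an attack can produce, with $E$ purifying $\rho$. For a class $\mathcal P$ of profiles, the least worst-case loss is

$$\mathcal R(\mathcal P)=\inf_{F\ \rm valid}\ \sup_{\boldsymbol\theta\in\mathcal P}\Big[\sum_jh(\theta_j)-\mathbb E_{\boldsymbol\theta}F\Big].$$

**Theorem 4.** *For all $M\ge1$ and $m\ge2$,*

$$cM\le\mathcal R(\mathcal B_M)\le CM .$$

*For sufficiently large $N$ and $2\le k\le N/\ln^2N$,*

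$$c\,k\ln(N/k)\le\mathcal R(\mathcal S_k)\le C\,k\ln(N/k).$$

*Proof.* Let $\mathcal M$ be the Gaussian instrument $\rho\mapsto(\Pi_y^{1/2}\rho\,\Pi_y^{1/2})_y$, applied to each pulse. Then $h(Y|E)_\rho=S(\mathcal M\rho)-S(\rho)$. The operator $\ln\rho_\vartheta-\mathcal M^\dagger(\ln\mathcal M\rho_\vartheta)$ is quadratic and has the two symmetries used in Lemma 2. It therefore equals $\hat g_\vartheta$ for some $g_\vartheta\in\mathcal V$. With $\rho_{\boldsymbol\vartheta}=\bigotimes_j\rho_{\vartheta_j}$, every finite-energy state satisfies

$$h(Y|E)_\rho-\mathbb E_\rho\sum_jg_{\vartheta_j}=D(\rho\|\rho_{\boldsymbol\vartheta})-D(\mathcal M\rho\|\mathcal M\rho_{\boldsymbol\vartheta}),\tag{15}$$

where $D(\cdot\|\cdot)$ is the relative entropy. By data processing, the right side lies between $0$ and $D(\rho\|\rho_{\boldsymbol\vartheta})$. In particular, (5) holds for $g_\vartheta$.

*Upper bounds.* Take $F=\sum_jg_{\hat\theta_j}(x_j,y_j)$, with the estimators above applied to undigitized data. Write $X_i,Y_i$ for the records of fold $i$. The chain rule and strong subadditivity give

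$$h(Y^N|E)\ge h(Y_1|X_2Y_2E)+h(Y_2|X_1Y_1E).$$

Applying (15) to each conditional state shows that $F$ is valid. Its loss is $\mathbb E\sum_jG(\theta_j,\hat\theta_j)\le C\,\mathbb E\|\hat{\boldsymbol\theta}-\boldsymbol\theta\|^2$. This has the stated order, by the proof of Theorem 3 and by (14) with $\mathcal E=0$.

*Lower bounds.* Let $\theta_0=(t_0,\xi_0)$ be the centre of $\Theta$, and write $\rho_{(w)}$ for the state with parameters $(t_0+w,\xi_0)$. Draw a random vector $v$ with fixed squared norm $r$ and $\|v\|_\infty\le v_0$, where $v_0$ is a small constant. Eve can produce $\bar\rho=\mathbb E_v\bigotimes_j\rho_{(v_j)}$. Validity at $\bar\rho$, together with (15), (5) and (4), shows that the loss averaged over $v$ is at least

$$c_1r-D(\bar\rho\|\rho_{(0)}^{\otimes N})$$

for a constant $c_1>0$.

The relative entropy is at most the sandwiched Rényi divergence of order two. With $v'$ an independent copy of $v$, this gives

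$$D(\bar\rho\|\rho_{(0)}^{\otimes N})\le\ln\mathbb E\prod_j\Gamma(v_j,v_j'),\qquad\Gamma(w,w')=\mathrm{Tr}\,\rho_{(w)}\rho_{(0)}^{-1/2}\rho_{(w')}\rho_{(0)}^{-1/2}.$$

In the normal modes of $\rho_{(0)}$, the operator $\rho_{(0)}^{-1/4}\rho_{(w)}\rho_{(0)}^{-1/4}$ has a rescaled Gaussian Bargmann kernel. This kernel is square integrable at $w=0$, and hence for small $w$. So $\Gamma$ is analytic near the origin.

Since $\Gamma=1$ on both axes, there is a constant $j_0$ with

$$\ln\Gamma(w,w')=ww'\big(j_0+O(|w|+|w'|)\big).$$

The remainders sum to $O(v_0r)$. For small enough $v_0$, the averaged loss is therefore at least

$$\tfrac12c_1r-\ln\mathbb E\,e^{j_0\langle v,v'\rangle}.\tag{16}$$

For $\mathcal B_M$, let $v=\pm\delta/\sqrt m$ on each sub-channel, with independent signs. Then (16) equals

$$M\big[\tfrac12c_1\delta^2-\ln\cosh(j_0\delta^2)\big]\ge\tfrac12M(c_1\delta^2-j_0^2\delta^4).$$

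This is at least $cM$ for a small constant $\delta\le v_0$.

For $\mathcal S_k$, form $k-1$ disjoint groups of $p=\lfloor(N-1)/(k-1)\rfloor$ nonconstant Fourier basis vectors. Pick one vector uniformly from each group. Give each a coefficient $\pm\sqrt{\beta\ln p}$ with an independent sign, where $\beta>0$ is a constant with $\beta\le v_0^2/8$ and $|j_0|\beta\le1$. Then $r=(k-1)\beta\ln p$, and

$$\mathbb E\,e^{j_0\langle v,v'\rangle}=\Big[1+\frac{\cosh(j_0\beta\ln p)-1}{p}\Big]^{k-1}\le2^{k-1}.$$

The basis vectors have entries at most $\sqrt{2/N}$ in modulus. Hoeffding's inequality and $k\le N/\ln^2N$ give

$$\Pr(\|v\|_\infty>v_0)\le2Ne^{-v_0^2N/(4r)}\le2/N\le1/2 .$$

Conditioning on $\|v\|_\infty\le v_0$ thus multiplies the exponential moment by at most $4$. Hence (16) is at least $\tfrac12c_1\beta(k-1)\ln p-(k+1)\ln2$. Since $p\ge\lfloor N/k\rfloor\ge\lfloor\ln^2N\rfloor$, this exceeds $c\,k\ln(N/k)$ for large $N$. $\blacksquare$

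The earlier ways of choosing a tangent bound can now be compared in one model. Draw the sub-channel amplitudes $t$ independently from a fixed density that vanishes at $t_\pm$ and has finite Fisher information. By the van Trees inequality [23], an estimate that uses $r$ pulses of a sub-channel has mean square error at least $c/(r+1)$. By (4), every further pulse scored at that estimate loses at least $c/(r+1)$.

The resulting losses are listed below. The second row assumes $K>0$ on $\Theta$, so that a disclosed pulse also costs at least $c$.

| Data that select the tangent point | Mean loss per sub-channel |
|---|---|
| None, as with a fixed operating point [8] | at least $cm$ |
| $r$ disclosed pulses, as in clustering [4,5] | at least $c\big(r+\frac{m-r}{r+1}\big)\ge c'\sqrt m$ |
| All earlier pulses, as in [9,10] | at least $c\sum_{r<m}\frac1{r+1}\ge c\ln m$ |
| The other fold (Theorem 3) | at most $C$ |

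The table compares selection rules within the present model. It omits the term $\sqrt{N\ln(1/\epsilon)}$, which is paid once for the whole run.

## V. CONCLUSIONS

Cross-fitting lets every variable serve both for parameter estimation and for the key, with composable security against coherent attacks and a trusted noisy detector. Security does not rely on sparsity or on the stability of the sub-channels. The estimation cost is a constant per sub-channel, or $O(k\ln(eN/k))$ for a sparse channel, and Theorem 4 shows that these orders are optimal for the entropy estimate.

The results assume ideal Gaussian modulation and heterodyne detection, and the key-length bounds assume a shared phase reference. Theorem 4 is not a bound on the secret-key capacity. The decoder used for (1) is not computationally efficient, although Theorem 1 also covers practical syndrome codes through their actual leakage. The constants have not been evaluated numerically, and no simulation is reported.
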